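\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title{A short proof of the unstable Morava change of rings theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{definition}[equation]{Definition}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\red}{\mathrm{red}}

\begin{document}

\begin{abstract}
Thompson identified the Ext groups of an odd unstable comodule over $v_n^{-1}BP_*BP/I_n$ with continuous Ext groups over the monoid of endomorphisms of the Honda formal group law, and deduced that they vanish above degree $n^2+1$ when $p-1\nmid n$. We give a short proof of both results. After a faithfully flat extension of scalars, the fiber of a cofree unstable comodule at the Honda law is a coinduced module. It follows that the unstable cobar resolution already computes Ext over the monoid.
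\end{abstract}

\maketitle

\section{Introduction}

In \cite{BCM} Bendersky, Curtis and Miller express the $E_2$-term of the unstable Adams spectral sequence based on $BP$, for suitable spaces, as Ext in a category of unstable comodules. Their description was carried over to $E(n)$ in \cite{BT} and to Landweber exact theories in \cite{BH}. Stably, Morava's change of rings theorem turns the height $n$ part of such an Ext group into cohomology of the stabilizer group. In \cite{T} Thompson, building on Mulcahey's thesis \cite{MUL}, proves an unstable counterpart in which this group is enlarged to a monoid. The purpose of this paper is to give a short proof of his results.

Fix a prime $p$ and an integer $n\ge 1$. Put $k=\mathbf{F}_{p^n}$ and $\Gal=\Gal(k/\mathbf{F}_p)$. Let $\End_n$ be the profinite monoid of endomorphisms over $k$ of the height $n$ Honda formal group law, and let $E_{n*}$ be the coefficient ring of Morava $E$-theory. Write $B=v_n^{-1}BP_*/I_n$, and let $\mathcal{U}_B$ be the category of unstable comodules over $(B,v_n^{-1}BP_*BP/I_n)$. The homology of the $t$-sphere, $t\ge0$, is denoted $B[t]$. In both theorems $M$ is an object of $\mathcal{U}_B$ concentrated in odd degrees.

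\begin{theorem}[Thompson]\label{main}
There is a natural isomorphism
\[
\ext^s_{\mathcal{U}_B}(B[t],M)\cong
\ext^s_{\End_n}\bigl((E_n)_1[t]/I_n,\,(E_{n*}\otimes_{BP_*}M)_1\bigr)^{\Gal}.
\]
\end{theorem}

\begin{theorem}[Thompson]\label{vanishing}
If $p-1\nmid n$, then $\ext^s_{\mathcal{U}_B}(B[t],M)=0$ for $s>n^2+1$.
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{T}. (The arXiv version prints $M[t]$ for $B[t]$ in the second. The remark that ends this paper allows any comodule in the first variable.)

The proof in \cite{T} has three stages. The unstable comonad is first shown to be exact, by comparing Boardman's basis with the Hopf ring for $P(n)$. An unstable form of the Hopkins--Hovey--Sadofsky equivalence of comodule categories is then used to replace $B$ by $E_{n*}/I_n$. Finally the comonad over that ring is computed by generators and relations.

We need none of these stages, and we use no result of \cite{T}. We take the cobar resolution of $M$ and pass to its fiber at the Honda law. Its terms are acyclic for $\End_n$, because a faithfully flat extension of scalars makes them coinduced (Proposition \ref{acyclic}). Theorem \ref{main} follows at once. The change of rings to $E_{n*}/I_n$ and the exactness of the comonad over $B$ come out as corollaries. Apart from the construction of the comonad, which is needed to state the theorems, we quote only classical facts about formal group laws and the cohomological dimension of the stabilizer group.

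\subsection{Acknowledgements}

Several ideas below are borrowed. The link between unstable operations and homomorphisms of formal group laws goes back to Ravenel and Wilson \cite{RW}; see also \cite{KST} and \cite[Chapter 4]{PET}. We prove the small part of it that we need. Changing rings by means of an acyclic resolution is the method of Miller and Ravenel \cite{MR} in the stable case. The use of Lazard's theorem to supply a faithfully flat extension is taken from \cite{HS}, where it is credited to Strickland. Section \ref{dimension} is the argument of \cite[Section 6]{T}, attributed there to Bousfield, rearranged so that Pontryagin duality is not needed.

\section{Unstable Comodules}

We first recall the definitions from \cite{BCM}, \cite{BH} and \cite{T}. Write $(A,\Gamma)=(BP_*,BP_*BP)$ and let $h_i\in\Gamma$ be the conjugate of $t_i$. For a finite sequence $J=(j_1,j_2,\dots)$ of non-negative integers put $h^J=\prod h_i^{j_i}$ and $l(J)=\sum j_i$. A graded module is {\em odd} if it is zero in even degrees. Unadorned tensor products are over $\mathbf{Z}$.

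\begin{definition}
For a free graded $A$-module $N$, let $U(N)\subset\Gamma\otimes_AN$ be the $A$-span of the elements $h^J\otimes m$ with $2l(J)<|m|$. Extend $U$ to a right exact functor on all graded $A$-modules by means of free presentations.
\end{definition}

The functor $U$ is made into a comonad by the following fact (\cite{BCM}, \cite{BH}, resting on \cite{RW}). If $N$ is free then so is $U(N)$, and the counit and coproduct of $\Gamma$ restrict to maps $U(N)\to N$ and $U(N)\to U^2(N)\subset\Gamma\otimes_A\Gamma\otimes_AN$.

For an evenly graded commutative $A$-algebra $R$ there is an induced comonad $U_R(N)=R\otimes_AU(N)$ on $R$-modules (\cite{MUL}), and $\mathcal{U}_R$ is its category of coalgebras. An object $M$ has a cobar resolution
\begin{equation}\label{cobar}
0\to M\to U_R(M)\to U_R^2(M)\to\cdots,
\end{equation}
a complex in $\mathcal{U}_R$ which the counit contracts as a complex of $R$-modules. As in \cite{T}, $\ext^*_{\mathcal{U}_R}(R[t],M)$ is the cohomology of the cobar complex
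\[
\Hom_{\mathcal{U}_R}(R[t],U_R^{*+1}(M))=U_R^*(M)_t.
\]

We now restate this in terms of formal groups, for which our reference is \cite[Appendix A2]{RAV}. A {\em law} will mean a $p$-typical formal group law over a $\mathbf{Z}_{(p)}$-algebra. The ring $A$ carries the universal law $F$. The Honda law $H$ is classified by the map $A\to\mathbf{F}_p$ sending $v_n$ to $1$ and the other $v_i$ to $0$. It is the only law over $\mathbf{F}_p$ with $[p](x)=x^{p^n}$. Let $S_n$ be the group of units of $\End_n$ and let $S(x)=x^p$. Every nonzero element of $\End_n$ is uniquely of the form $S^ig$ with $i\ge 0$ and $g\in S_n$.

The ring $\Gamma$ carries the universal strict isomorphism
\[
h(x)={\sum_{i\ge0}}^{\eta_RF}h_ix^{p^i}\colon\ \eta_LF\to\eta_RF,\qquad h_0=1,
\]
and its coproduct represents composition. Adjoin a unit $c$, and define $\rho\colon A\to\Gamma[c^{\pm1}]$ by $\rho(a)=c^{-|a|/2}\eta_R(a)$. Then $cx$ is an isomorphism $\eta_RF\to\rho F$, and the universal isomorphism of laws is
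\[
f(x)=c\,h(x)={\sum_{i\ge0}}^{\rho F}ch_ix^{p^i}\colon\ \eta_LF\to\rho F.
\]

\begin{definition}
Let $Q\subset\Gamma[c^{\pm1}]$ be the subring generated by $\eta_L(A)$, $\rho(A)$ and the $ch_i$ for $i\ge0$, or equivalently by $\eta_L(A)$, $\rho(A)$ and the coefficients of $f$. A homomorphism of laws $g\colon G_1\to G_2$ over $R$ is {\em admissible} if it is the image of $f\colon\eta_LF\to\rho F$ under a ring map $Q\to R$. This map is then unique, and we write it $\xi\mapsto\xi(g)$.
\end{definition}

For example $c(g)=g'(0)$. We let $A$ act on $Q$ by $\eta_L$ on the left and by $\rho$ on the right. Give $c^{-j}\Gamma$ {\em weight} $j$, so that $\eta_L(a)$ has weight $0$ and $\rho(a)$ has weight $|a|/2$. In an odd $A$-module $N$, give the elements of degree $2j+1$ weight $j$. Then $Q\otimes_AN$ is graded by weight, and we denote its part of weight zero by $(Q\otimes_AN)^0$.

\begin{lemma}\label{weight-zero}
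For odd $N$, setting $c=1$ gives a natural isomorphism $(Q\otimes_AN)^0\cong U(N)$. The ring $Q$ is a free left $A$-module.
\end{lemma}

\begin{proof}
Both functors are right exact, so we may take $N$ free. Setting $c=1$ then embeds $(Q\otimes_AN)^0$ in $\Gamma\otimes_AN$. The source is spanned over $A$ by the elements $c^jh^J\otimes m$ with $|m|=2j+1$ and $l(J)\le j$, so the image is $U(N)$. In particular the part of $Q$ of weight $-j$ is the free module $U(A[2j+1])$, for each $j\in\mathbf{Z}$.
\end{proof}

\begin{lemma}\label{admissible}
The following homomorphisms are admissible:
\begin{enumerate}
\item isomorphisms, and all homomorphisms over torsion free rings;
\item composites of admissible homomorphisms;
\item all elements of $\End_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Isomorphisms are admissible because $f$ is the universal one. The maps $\eta_L$ and $\rho$ identify $\mathbf{Q}\otimes\Gamma[c^{\pm1}]$ with $(\mathbf{Q}\otimes A\otimes A)[c^{\pm1}]$. Since $f=\exp_{\rho F}(c\log_{\eta_LF}x)$, we have $Q\subset(\mathbf{Q}\otimes A\otimes A)[c]$. A homomorphism $g\colon G_1\to G_2$ over a torsion free ring $R$ equals $\exp_{G_2}(g'(0)\log_{G_1}x)$. So it is the image of $f$ under a map $(\mathbf{Q}\otimes A\otimes A)[c]\to\mathbf{Q}\otimes R$, and this map takes the generators of $Q$ into $R$.

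(2) The universal composable pair of admissible homomorphisms is defined over $Q\otimes_AQ$. This ring is torsion free by Lemma \ref{weight-zero}, so (1) applies.

(3) The zero endomorphism lifts to $A$. By (1) and (2) it is therefore enough to lift $S$ to a torsion free ring. Let $\mathcal{O}=\mathbf{Z}_p[\pi]$ with $\pi^n=p$, a complete discrete valuation ring with residue field $\mathbf{F}_p$. By Lubin and Tate \cite{LT}, $\pi x+x^p$ is an endomorphism of some formal group law over $\mathcal{O}$. By Cartier's theorem \cite[A2.1.18]{RAV}, that formal group law is strictly isomorphic to a $p$-typical one $G$. The corresponding endomorphism $g$ of $G$ has $g'(0)=\pi$. It still reduces to $x^p$, since $x^p$ commutes with all power series over $\mathbf{F}_p$. The $n$th iterate of $g$ has derivative $p$ at $0$, so it is $[p]_G$. Hence $G$ reduces to $H$, and $g$ lifts $S$.
\end{proof}

By (2), composition is represented by a map $\Delta_Q\colon Q\to Q\otimes_AQ$. Explicitly, if $\Delta_Q(\xi)=\sum\xi'\otimes\xi''$ then $\xi(g_2\circ g_1)=\sum\xi'(g_1)\xi''(g_2)$.

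\begin{lemma}\label{comonad}
Under Lemma \ref{weight-zero}, the counit of $U$ is evaluation at the identity of $F$, and the comultiplication is $\Delta_Q\otimes1$.
\end{lemma}

\begin{proof}
The first claim is clear. For the second we may take $N$ free. Since $Q$ is free on the left and $\Gamma[c^{\pm1}]$ is free on the right, $Q\otimes_AQ$ embeds in $\Gamma[c^{\pm1}]\otimes_A\Gamma[c^{\pm1}]$, and we compute there. Replacing a strict isomorphism $g(x)$ by $c^{-1}g(cx)$ multiplies the value of $\gamma\in\Gamma$ by $c^{|\gamma|/2}$. So if $\gamma$ has coproduct $\sum\gamma'\otimes\gamma''$, composition of isomorphisms is represented by
\begin{equation}\label{composition}
c^j\gamma\mapsto\sum c^{j+|\gamma''|/2}\gamma'\otimes c^j\gamma''.
\end{equation}
If $|m|=2j+1$, then $\gamma''\otimes m$ has degree $2(j+|\gamma''|/2)+1$. Thus the powers of $c$ in \eqref{composition} are exactly those which two applications of Lemma \ref{weight-zero} insert into $\sum\gamma'\otimes\gamma''\otimes m$.
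\end{proof}

\section{Morava $E$-theory}

This section describes the right side of Theorem \ref{main}. An $\End_n$-module will be a discrete $k$-vector space with a continuous $k$-linear left action, the product in $\End_n$ being $e_1e_2=e_1\circ e_2$. For a vector space $V$, the {\em coinduced} module is the space $\Map_c(\End_n,V)$ of continuous maps, with $(e\xi)(e_1)=\xi(e_1e)$. Evaluation at the identity gives
\begin{equation}\label{coinduced}
\Hom_{\End_n}(W,\Map_c(\End_n,V))\cong\Hom_k(W,V),
\end{equation}
so coinduced modules are injective.

For $j\ge0$ let $k(j)$ be the one dimensional module on which $e$ acts by $c(e)^j$, where $0^0=1$. The standard resolution of $W$ by coinduced modules shows that $\ext^*_{\End_n}(k(j),W)$ is the cohomology of the complex
\[
C_j^s(W)=\Map_c((\End_n)^s,W)=\Map_c((\End_n)^s,k)\otimes_kW,
\]
whose differential is
\begin{align*}
d\xi(e_0,\dots,e_s)=e_0\xi(e_1,\dots,e_s)
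&+\sum_{i=1}^s(-1)^i\xi(e_0,\dots,e_{i-1}e_i,\dots,e_s)\\
&+(-1)^{s+1}c(e_s)^j\xi(e_0,\dots,e_{s-1}).
\end{align*}

Let $M$ be an odd object of $\mathcal{U}_B$. Its {\em fiber} is the ungraded vector space $\overline{M}=k\otimes_AM=k\otimes_BM$, where $A\to k$ classifies $H$. By Lemma \ref{weight-zero} the coaction is a map $\psi\colon M\to B\otimes_AQ\otimes_AM$. By Lemma \ref{admissible} we may let $e\in\End_n$ act on $\overline{M}$ as the composite
\begin{equation}\label{action}
\overline{M}\xrightarrow{1\otimes\psi}k\otimes_AQ\otimes_AM
\xrightarrow{a\otimes\xi\otimes m\,\mapsto\,a\xi(e)\otimes m}\overline{M}.
\end{equation}
This is an action by Lemma \ref{comonad}. It is continuous because $\xi(e)$ depends on finitely many coefficients of $e$. The generator $\iota$ of $B[2j+1]$ has $\psi(\iota)=1\otimes c^j\otimes\iota$, so $\overline{B[2j+1]}=k(j)$.

The group $\Gal$ acts on $\End_n$ through the coefficients and on $\overline{M}$ through $k$, and $\sigma(ew)=e^\sigma\sigma(w)$. It therefore acts on $C_j^*(\overline{M})$ by conjugation. This action is semilinear, so taking invariants commutes with cohomology.

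To match the notation of Theorem \ref{main}, recall that $E_{n*}/I_n=k[u^{\pm1}]$ with $|u|=-2$, where $v_n$ maps to $u^{1-p^n}$ and the other $v_i$ map to $0$. Setting $u=1$ identifies
\[
(E_{n*}\otimes_AM)_1=\overline{M},\qquad (E_n)_1[2j+1]/I_n=k(j).
\]
If $e=\sum^Ha_ix^{p^i}$, the second map in \eqref{action} substitutes $a_i$ for $ch_i$. These are the operators of \cite[Section 5]{T}, where $ch_i$ is called $c_i$. They are written there as a right action, which amounts to reading the product in $\End_n$ in the other order.

\section{A Faithfully Flat Extension}

We use Lazard's classification \cite{LAZ1} in the following form; see \cite[Section 3]{HS} or \cite[Lecture 14, Theorem 1]{LUR}.

\begin{theorem}[Lazard]
Let $G$ be a formal group law over an $\mathbf{F}_p$-algebra $R$ whose $p$-series begins with a unit times $x^{p^n}$. Then $G$ is isomorphic to $H$ over some faithfully flat $R$-algebra.
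\end{theorem}

Accordingly we fix a faithfully flat $(k\otimes B)$-algebra $T$ and an isomorphism $\phi\colon H\to F$ over $T$.

\begin{lemma}\label{functions}
Let $\phi_1\colon H\to G_1$ and $\phi_2\colon H\to G_2$ be isomorphisms of laws over a $k$-algebra $R$. Put $Q_R=R\otimes_{A\otimes A}Q$, where $A\otimes A\to R$ classifies $(G_1,G_2)$. Then
\[
Q_R\to\Map_c(\End_n,R),\qquad\xi\mapsto\bigl(e\mapsto\xi(\phi_2e\phi_1^{-1})\bigr),
\]
is an isomorphism of $R$-algebras.
\end{lemma}

\begin{proof}
An endomorphism $\sum b_ix^i$ of $H$ over any $k$-algebra commutes with $[p](x)=x^{p^n}$, so $b_i^{p^n}=b_i$. The $k$-algebra $D$ carrying the universal endomorphism is therefore a quotient of
\[
k[b_1,b_2,\dots]/(b_i^{p^n}-b_i)=\Map_c(k^{\mathbf{N}},k).
\]
Every ideal of this ring consists of all the functions that vanish on its zero set. Hence $D=\Map_c(\End_n,k)$.

The endomorphism $\phi_2^{-1}f\phi_1$ of $H$ over $Q_R$ now gives an $R$-algebra map
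\[
\theta\colon\Map_c(\End_n,R)=R\otimes_kD\to Q_R.
\]
It is surjective because the coefficients of $f$ generate $Q_R$ over $R$. For $e\in\End_n$ the homomorphism $\phi_2e\phi_1^{-1}$ is admissible by Lemma \ref{admissible}, and the resulting map $Q_R\to R$ composed with $\theta$ is evaluation at $e$. So $\theta$ is injective, and its inverse is the stated map.
\end{proof}

\begin{proposition}\label{acyclic}
Let $N$ be an odd $B$-module and let $j\ge0$. Then $\ext^s_{\End_n}(k(j),\overline{U_B(N)})=0$ for $s>0$, and $a\otimes m\mapsto a\otimes c^j\otimes m$ is an isomorphism
\[
k\otimes N_{2j+1}\cong\Hom_{\End_n}(k(j),\overline{U_B(N)}).
\]
\end{proposition}

\begin{proof}
Put $X=k\otimes_AQ\otimes_AN$. Let $e\in\End_n$ act on $X$ by applying $\Delta_Q$ and evaluating the first factor at $e$; on $k\otimes_AQ$ this is $(e\xi)(g)=\xi(g\circ e)$. The action preserves weights by \eqref{composition}, and the submodule of weight zero is $\overline{U_B(N)}$ by Lemma \ref{comonad}. The action also commutes with that of $k\otimes B$, where $k$ acts on the first factor of $X$ and $B$ on the last. So we have a complex of $(k\otimes B)$-modules
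\begin{equation}\label{augmented}
0\to k\otimes N\to C_j^0(X)\to C_j^1(X)\to\cdots,
\end{equation}
whose first map is $a\otimes m\mapsto a\otimes c^j\otimes m$.

Extend scalars to $T$ and put $V=T\otimes_BN$. Lemma \ref{functions}, with $\phi_1=\mathrm{id}$ and $\phi_2=\phi$, identifies
\[
T\otimes_{k\otimes B}X=Q_T\otimes_BN=\Map_c(\End_n,V)
\]
as $\End_n$-modules. Thus \eqref{augmented} becomes
\[
0\to V\to C_j^0(\Map_c(\End_n,V))\to C_j^1(\Map_c(\End_n,V))\to\cdots,
\]
where $v\in V$ goes to the function $e\mapsto c(\phi)^jc(e)^jv$. Since $c(\phi)$ is a unit, this sequence is exact by \eqref{coinduced}. By faithful flatness \eqref{augmented} is exact. Its first map lowers weight by $j$ and the others preserve weight. The proposition follows on taking weight zero in $C_j^*(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For even $t$ both sides are zero, so let $t=2j+1$. For odd $L$ in $\mathcal{U}_B$, passing to fibers gives a natural map
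\[
k\otimes\Hom_{\mathcal{U}_B}(B[t],L)\to\Hom_{\End_n}(k(j),\overline{L}).
\]
When $L=U_B(N)$, the comodule map adjoint to $m\in N_t$ sends $\iota$ to $1\otimes c^j\otimes m$. In that case the natural map is the isomorphism of Proposition \ref{acyclic}.

The cobar resolution \eqref{cobar} is contractible over $B$, so its fiber is a resolution of $\overline{M}$ by $\End_n$-modules. Consider the two maps
\[
C_j^*(\overline{M})\to\Tot C_j^*\bigl(\overline{U_B^{*+1}(M)}\bigr)
\leftarrow k\otimes\Hom_{\mathcal{U}_B}(B[t],U_B^{*+1}(M)).
\]
The first is a quasi-isomorphism because each functor $C_j^s$ is exact, and the second is one by Proposition \ref{acyclic}. Both commute with $\Gal$, which acts on the right hand complex through $k$. This gives an equivariant isomorphism
\begin{equation}\label{comparison}
k\otimes\ext^s_{\mathcal{U}_B}(B[t],M)\cong\ext^s_{\End_n}(k(j),\overline{M}),
\end{equation}
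and the theorem follows on taking invariants.
\end{proof}

The next two corollaries recover intermediate results of \cite{T}. They are not needed for Theorem \ref{vanishing}.

\begin{corollary}
Let $K$ be $K(n)_*$ or $E_{n*}/I_n$. For odd $M$ in $\mathcal{U}_B$, the natural map
\[
\ext^s_{\mathcal{U}_B}(B[t],M)\to\ext^s_{\mathcal{U}_K}(K[t],K\otimes_BM)
\]
is an isomorphism.
\end{corollary}

\begin{proof}
We may take $t=2j+1$. The map $B\to k$ factors through $K$, and formula \eqref{action} makes $k\otimes_KL$ an $\End_n$-module for odd $L$ in $\mathcal{U}_K$. For an odd $K$-module $N$ we have $k\otimes_KU_K(N)=\overline{U_B(N)}$, to which Proposition \ref{acyclic} applies. So on fibers the map from the cobar resolution of $M$ to that of $K\otimes_BM$ is a map between two acyclic resolutions of $\overline{M}$. Applying $\Hom_{\End_n}(k(j),-)$ gives a quasi-isomorphism, and this is the map of cobar complexes tensored with $k$.
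\end{proof}

\begin{corollary}\label{exact}
The functor $U_B$ is exact. Hence $\mathcal{U}_B$ is abelian with enough injectives, and the cobar complex computes the usual Ext groups.
\end{corollary}

\begin{proof}
The ring $R=T\otimes_kT$ is faithfully flat over $B\otimes B$, and $Q_R$ is free over $R$ by Lemma \ref{functions}. So $B\otimes_AQ\otimes_AB$ is flat over $B\otimes B$, and hence over $B$. Thus $U_B$ is exact on odd modules. The even case follows by shifting degrees, since $2l(J)<2j+2$ if and only if $2l(J)<2j+1$. Being exact, $U_B$ carries injective resolutions of modules to injective resolutions of comodules. This gives enough injectives and shows that each $U_B(N)$ is acyclic for $\Hom_{\mathcal{U}_B}(B[t],-)$.
\end{proof}

\section{Cohomological Dimension}\label{dimension}

In view of \eqref{comparison}, Theorem \ref{vanishing} is a consequence of the following.

\begin{proposition}
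Suppose $p-1\nmid n$. For every $\End_n$-module $W$ and every $j\ge0$, we have $\ext^s_{\End_n}(k(j),W)=0$ for $s>n^2+1$.
\end{proposition}

We use the classical fact that if $p-1\nmid n$, then $H^s(S_n;W)=0$ for all $s>n^2$ and all discrete $p$-torsion $S_n$-modules $W$ (\cite{LAZ2}, \cite{SER}; see \cite[Section 6.2]{RAV}).

\begin{proof}
The zero endomorphism $z$ is a central idempotent. So $W=zW\oplus W_{\red}$, where $W_{\red}=\ker z$, and both summands are exact functors of $W$. Since $\Hom_{\End_n}(k(0),W)=zW$, this settles the case $j=0$.

Let $j>0$ and put $j'=p^{n-1}j$. For $g\in S_n$ we have $gS=Sg^{\sigma^{-1}}$, where $\sigma\in\Gal$ is the Frobenius. So the action of $S$ defines the last map in the natural sequence
\begin{multline}\label{shift}
0\to\Hom_{\End_n}(k(j),W)\to\Hom_{S_n}(k(j),W_{\red})\\
\xrightarrow{S}\Hom_{S_n}(k(j'),W_{\red}).
\end{multline}
The sequence is exact, because the non-units of $\End_n$ are the left multiples of $S$ and act as zero on $k(j)$.

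Suppose $W=\Map_c(\End_n,V)$. Then $W_{\red}$ consists of the functions that vanish at $z$, hence near $z$. The complement of $z$ is the disjoint union of the compact open sets $S^iS_n$, and these converge to $z$. Therefore
\[
W_{\red}=\bigoplus_{i\ge0}\Map_c(S^iS_n,V)\cong\Map_c\Bigl(S_n,\bigoplus_{i\ge0}V\Bigr)
\]
is an injective discrete $k[S_n]$-module. The map $\xi\mapsto(\xi(S^i))_{i\ge0}$ identifies each of the last two groups in \eqref{shift} with $\bigoplus_{i\ge0}V$. Under this identification $S$ is the shift $(w_0,w_1,\dots)\mapsto(w_1,w_2,\dots)$, which is onto.

For general $W$, apply \eqref{shift} to a resolution by coinduced modules. We obtain a short exact sequence of complexes, and hence exact sequences
\[
\ext^{s-1}_{S_n}(k(j'),W_{\red})\to\ext^s_{\End_n}(k(j),W)\to\ext^s_{S_n}(k(j),W_{\red}).
\]
The outer terms are cohomology groups of $S_n$, with coefficients in twists of $W_{\red}$. Both vanish for $s>n^2+1$.
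\end{proof}

\noindent{\bf Remark}. Theorem \ref{vanishing} remains true with $B[t]$ replaced by any $L$ in $\mathcal{U}_B$. Since $\mathcal{U}_B$ is the product of its even and odd parts, we may take $L$ odd. By Corollary \ref{exact}, dimension shifting, and Zorn's lemma as in Baer's criterion, it suffices to show that every nonzero odd $L$ contains some $B[2j+1]$.

Evaluating the coaction at $\phi$ and at $\phi^{-1}$ gives a natural isomorphism $T\otimes_k\overline{L}\cong T\otimes_BL$. So the fiber functor is exact and faithful, and $B[2j+1]$ is simple. By \eqref{comparison} with $s=0$, we need only find some $k(j)$ in $\overline{L}\neq0$. If $z\overline{L}\ne0$, take $j=0$. Otherwise $S$ acts locally nilpotently, because $S^i\to z$, and its kernel is a nonzero $S_n$-module. As $S_n$ is an extension of $k^\times$ by a pro-$p$ group, this kernel contains an eigenvector for $S_n$. That vector spans a copy of $k(j)$ for some $j>0$.

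\end{document}
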